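\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\res{\operatorname{Res}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\End{\operatorname{End}\nolimits}
\def\Ker{\operatorname{Ker}\nolimits}
\def\Tr{\operatorname{Tr}\nolimits}
\def\proj{\operatorname{(proj)}\nolimits}
\def\dmd{\diamondsuit}
\newcommand{\ls}[2]{{}^{{#1}}\!{{#2}}}

\begin{document}

\title[A short proof of the Carlson--Th\'evenaz theorem]
{A short proof of the Carlson--Th\'evenaz theorem on endotrivial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20C20}

\begin{abstract}
Let $G$ be a finite group with an abelian Sylow $p$-subgroup~$S$.
Carlson and Th\'evenaz computed, from the normalizers of the nontrivial
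subgroups of~$S$, the group of endotrivial modules for $G$ that become
stably trivial on~$S$. We give a short, self-contained proof of their
theorem, based on two averaging arguments and Fitting's lemma.
The same method yields Grodal's extension of the formula to an
arbitrary Sylow subgroup.
\end{abstract}

\maketitle


\section{Introduction} \label{sec:intro}

\noindent
Let $k$ be an algebraically closed field of characteristic~$p$ and let
$G$ be a finite group of order divisible by~$p$. The endotrivial
$kG$-modules are the invertible objects of the stable module category,
and their classes form an abelian group~$T(G)$. For a Sylow
$p$-subgroup $S$ of~$G$, with normalizer $N=N_G(S)$, the subgroup
\[
K(G)=\Ker\big\{\res^G_S:T(G)\longrightarrow T(S)\big\}
\]
embeds in $\Hom(N,k^\times)$. Carlson and Th\'evenaz
\cite[Theorem~5.1]{CT} proved that, for $S$ abelian, the image consists
of the homomorphisms that are trivial on an explicit subgroup
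$\rho^2(S)$ of~$N$. The hard part is to show that every such
homomorphism comes from an endotrivial module.

We know of two earlier proofs. Each assembles characters of local
subgroups into a global object and then converts that object into a
module. In~\cite{CT} the object is a weak homomorphism on~$G$. It is
defined by means of Burnside's fusion theorem, shown to be independent
of choices, and shown to be partially multiplicative. The module is
then supplied by a theorem of Balmer~\cite{Ba}. In the work of
Grodal~\cite{Gr}, which covers all Sylow subgroups, the object is a
cohomology class of the orbit category. It is obtained from an isotropy
spectral sequence and Symonds' theorem on the orbit space of the
$p$-subgroup complex, and the module comes from a twisted Steinberg
complex.

The aim of this paper is to show that both steps can be omitted. We
start with the only candidate, an indecomposable summand $M$ of the
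module induced from the given character of~$N$, and we examine one
normalizer $N_G(Q)$ at a time. Averaging a vector shows that $M$ has a
one-dimensional summand over $N_G(Q)$. Averaging an endomorphism
shows, by downward induction on~$Q$, that this summand is the whole
Brauer quotient $M(Q)$, since otherwise $M$ would decompose. It follows
that $M$ is endotrivial. No compatibility between the local characters
has to be checked. We also prove the assertions of
\cite[Theorem~5.1]{CT} about weak homomorphisms, without using
Balmer's theorem.

The techniques are classical. The treatment of $p$-permutation modules
by Brauer quotients is due to Brou\'e~\cite{Br}.
Lemma~\ref{lem:summand} is a special case of the Green correspondence,
and the trace argument in Lemma~\ref{lem:trace} is the one behind the
Burry--Carlson--Puig theorem~\cite{BC,Pu}. Both lemmas are proved here
directly. The closest precedent for the induction is the work of
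Kessar, Kunugi and Mitsuhashi~\cite{KKM} on Brauer quotients of Scott
modules. Our contribution is the observation that these tools suffice
to determine~$K(G)$. We assume only elementary finite group theory,
the Mackey formula, Fitting's lemma, the Krull--Schmidt theorem, and
the first properties of projective modules and of modules for
$p$-groups.

Sections~\ref{sec:prelim} and~\ref{sec:weak} contain the definitions,
the first averaging argument and the easy half of the theorem. The
proof is completed in Section~\ref{sec:main}. In
Section~\ref{sec:general}, which is not needed for the abelian case,
the same induction recovers Grodal's answer to \cite[Question~5.5]{CT}.


\section{Trivial Sylow restriction and Brauer quotients}
\label{sec:prelim}

\noindent
We keep the notation $k$, $G$, $S$, $N$ of the introduction. Modules
are finite dimensional, and we write $\ls gQ=gQg^{-1}$ and
$Q^g=g^{-1}Qg$. A {\em character} of a finite group $H$ means an
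element of $H^*=\Hom(H,k^\times)$. If $P$ is a Sylow $p$-subgroup
of~$H$, put $\dmd(H)=[H,H]P$. This normal subgroup lies in the kernel
of every character, and the Frattini argument gives
\begin{equation} \label{eq:frattini}
H=\dmd(H)\,N_H(P)\,.
\end{equation}

A $kG$-module $M$ is a {\em $p$-permutation module} if it has a basis
permuted by~$S$. Then every $p$-subgroup permutes some basis. The
property passes to direct summands by the Krull--Schmidt theorem,
because transitive permutation modules for $p$-groups are
indecomposable. The {\em Brauer quotient} of $M$ at a
$p$-subgroup~$Q$ is the $kN_G(Q)$-module
\[
M(Q)=M^Q\Big/\sum_{R<Q}\Tr_R^Q(M^R)\,,\qquad\text{where}\quad
\Tr_R^Q(m)=\sum_{uR\in Q/R}um\,.
\]
It is an additive functor of~$M$, and multiplication by $g\in G$
induces a linear isomorphism $M(Q^g)\to M(Q)$.

Suppose that $Q$ permutes a basis $B$ of~$M$. The orbit sums form a
basis of~$M^Q$. The sum over a nontrivial orbit is a trace from a
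proper subgroup, while any such trace has coefficient zero at each
fixed element of~$B$. Hence {\em the set $B^Q$ of fixed elements gives
a basis of $M(Q)$, and the map $M^Q\to M(Q)$ discards the other
coordinates.}

Recall that $M$ is {\em endotrivial} if $\End_k(M)\cong k\oplus\proj$,
where $\proj$ stands for some projective module. The group $T(G)$
consists of the classes $[M]$ of such modules modulo projective
summands, under tensor product. The module $M$ has {\em trivial Sylow
restriction} if $M{\downarrow_S}\cong k\oplus\proj$. In that case
$\dim M$ is prime to~$p$, so $k$ is a summand of $\End_k(M)$. The
complement is projective over~$S$, and hence over~$G$. Thus these
modules are endotrivial, and they are exactly the representatives of
the classes in~$K(G)$.

\begin{lemma} \label{lem:criterion}
A $kG$-module $M$ has trivial Sylow restriction if and only if it is
a $p$-permutation module and $\dim M(Q)=1$ whenever $1<Q\leq S$.
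\end{lemma}

\begin{proof}
Both conditions say that $M$ has a basis in which $S$ fixes one
element and permutes the others freely.
\end{proof}

Here is the first averaging argument.

\begin{lemma} \label{lem:summand}
Let $P$ be a Sylow $p$-subgroup of a finite group $H$, and let $M$ be a
$p$-permutation $kH$-module with $\dim M(P)=1$. If
$N_H(P)\cap\dmd(H)$ acts trivially on $M(P)$, then $M$ has a
one-dimensional direct summand.
\end{lemma}

\begin{proof}
By~\eqref{eq:frattini}, the character of $N_H(P)$ afforded by $M(P)$
extends to~$H$. After tensoring $M$ with the inverse of this extension,
we may assume that $N_H(P)$ acts trivially on~$M(P)$.

Let $b$ be the fixed element of a basis permuted by~$P$, and let
$\beta:M\to k$ be its coordinate function, which is $P$-invariant.
The vector $v=\sum_{hP\in H/P}hb$ and the linear form
$w=\sum_{hP\in H/P}\beta\circ h^{-1}$ are $H$-invariant. The function
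$hP\mapsto\beta(hb)$ is constant on the $P$-orbits in $H/P$, so only
the fixed cosets contribute to~$\beta(v)$. These are the cosets with
$h\in N_H(P)$, and for them $\beta(hb)=1$. Therefore
\[
w(v)=|H:P|\,\beta(v)=|H:P|\,|N_H(P):P|\neq0\,,
\]
and $M=kv\oplus\Ker w$.
\end{proof}

When $\dim M(S)=1$, we write $\chi_M\in N^*$ for the character afforded
by~$M(S)$.

\begin{prop} \label{prop:chi}
The characters $\chi_M$ have the following properties.
\begin{itemize}
\item[(a)] The rule $[M]\mapsto\chi_M$ is an injective homomorphism
$K(G)\to N^*$.
\item[(b)] For every $\chi\in N^*$, there is an indecomposable
$p$-permutation $kG$-module $M$ with $\dim M(S)=1$ and $\chi_M=\chi$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Projective summands do not affect $M(S)$, so the map is well
defined. It is a homomorphism because the only $S$-fixed element of a
tensor product of two permuted bases is the tensor product of their
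fixed elements. If $\chi_M=1$, then Lemma~\ref{lem:summand} gives a
one-dimensional summand $L$ of~$M$, whose complement is projective
over $S$ and hence over~$G$. Both $\dmd(G)$ and $N$ act trivially on
$L=M(S)$, so $L\cong k$ by~\eqref{eq:frattini}.

(b) Let $V$ be the $kG$-module induced from~$\chi$. Since $p$-groups
have no nontrivial characters, the Mackey formula gives
$V{\downarrow_S}\cong\bigoplus_{SgN}k[S/(S\cap\ls gN)]$. Moreover,
$S\leq\ls gN$ only if $g\in N$. So $V$ is a $p$-permutation module, and
$V(S)$ has as a basis the class of $1\otimes1$, on which $N$ acts
by~$\chi$. Take for $M$ an indecomposable summand of $V$ with
$M(S)\neq0$.
\end{proof}


\section{Weak homomorphisms and local subgroups} \label{sec:weak}

\noindent
This section recalls the two remaining notions in the statement of the
theorem and derives a necessary condition on~$\chi_M$. The first notion
is due to Balmer~\cite{Ba}.

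\begin{defi} \label{def:weak}
A {\em weak homomorphism} is a function $\theta:G\to k^\times$ such that
\begin{itemize}
\item[(a)] $\theta$ is identically $1$ on~$S$;
\item[(b)] $\theta(g)=1$ whenever $S\cap\ls gS=1$;
\item[(c)] $\theta(xy)=\theta(x)\theta(y)$ whenever
$S\cap\ls xS\cap\ls{xy}S\neq1$.
\end{itemize}
These functions form a group $A(G)$ under pointwise multiplication.
\end{defi}

By (c), a weak homomorphism restricts to a character of $N_G(Q)$
whenever $1<Q\leq S$. Note also that $A(N)=N^*$.

The second notion comes from \cite{CMN} and \cite[Section~4]{CT}.
For $1<Q\leq S$, define subgroups of $N_G(Q)$ by
\[
\rho^1(Q)=\dmd(N_G(Q))\,,\qquad
\rho^{i+1}(Q)=\big\langle\,N_G(Q)\cap\rho^i(R)\mid 1<R\leq S\,\big\rangle\,.
\]
They increase with~$i$, and $\rho^\infty(Q)$ denotes their union. Each
$N/\rho^i(S)$ is an abelian $p'$-group, and we regard
$(N/\rho^i(S))^*$ as a subgroup of~$N^*$.

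Part (a) of the next result is an observation from~\cite{CT}, and part
(b) is a form of the easy direction of Balmer's correspondence.

\begin{prop} \label{prop:weak}
The following hold for any Sylow $p$-subgroup~$S$.
\begin{itemize}
\item[(a)] Every $\theta\in A(G)$ is trivial on $\rho^\infty(Q)$, for
$1<Q\leq S$.
\item[(b)] If $[M]\in K(G)$, then $\chi_M$ extends to a weak
homomorphism on~$G$.
\end{itemize}
\end{prop}

\begin{proof}
(a) As $\theta$ is a character on each $N_G(Q)$, it is trivial on each
$\rho^1(Q)$. If it is trivial on every $\rho^i(R)$, then it is trivial
on the generators of $\rho^{i+1}(Q)\leq N_G(Q)$, hence on that subgroup.

(b) Let $b$ be the fixed element of a basis of $M$ permuted by~$S$, and
let $\beta$ be its coordinate function. Put $\theta(g)=\beta(gb)$ if
$S\cap\ls gS\neq1$, and $\theta(g)=1$ otherwise. If
$1<Q\leq S\cap\ls gS$, then $b$ gives a basis of both $M(Q^g)$ and
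$M(Q)$, and in these bases the isomorphism $g:M(Q^g)\to M(Q)$ is the
scalar~$\theta(g)$. Thus $\theta$ takes values in $k^\times$ and
extends~$\chi_M$. The first two conditions of
Definition~\ref{def:weak} are clear. For the third, take
$Q=S\cap\ls xS\cap\ls{xy}S$ and compose
\[
M(Q^{xy})\xrightarrow{\ y\ }M(Q^x)\xrightarrow{\ x\ }M(Q)\,.\qedhere
\]
\end{proof}


\section{The abelian case} \label{sec:main}

\noindent
We can now state the theorem of Carlson and Th\'evenaz in full.

\begin{thm}[{\cite[Theorem~5.1]{CT}}] \label{thm:main}
Assume that $S$ is abelian.
\begin{itemize}
\item[(a)] The map $\res^G_N:A(G)\to A(N)=N^*$ has image
$(N/\rho^2(S))^*$.
\item[(b)] The groups $K(G)$, $A(G)$ and $(N/\rho^2(S))^*$ are
isomorphic.
\item[(c)] The subgroups $\rho^2(S)$ and $\rho^\infty(S)$ are equal.
\end{itemize}
\end{thm}

The missing ingredient is the second averaging argument, which does
not require $S$ to be abelian.

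\begin{lemma} \label{lem:trace}
Let $M$ be an indecomposable $p$-permutation $kG$-module, let $Q$ be a
$p$-subgroup of~$G$, and let $P$ be a Sylow $p$-subgroup of $H=N_G(Q)$.
Suppose that $\dim M(R)=1$ whenever $Q<R\leq P$, and that
$M{\downarrow_H}=L\oplus Y$ with $\dim L=1$. Then $M(Q)\cong L$.
\end{lemma}

\begin{proof}
We have $M(Q)=L\oplus Y(Q)$ as $kH$-modules. Let $e$ be the projection
onto~$Y(Q)$. We must show that $e=0$.

Choose a basis $B$ of $Y$ permuted by~$P$. For $Q<R\leq P$, the
hypothesis gives $Y(R)=0$, that is, $B^R=\emptyset$. So $P/Q$ acts
freely on the basis $B^Q$ of~$Y(Q)$. Let $a$ be the linear endomorphism
of $M$ that fixes one chosen element in each $P$-orbit of~$B^Q$, and
annihilates $L$ and all other elements of~$B$. Then $a$ commutes
with~$Q$, and the endomorphism $\bar a$ that it induces on $M(Q)$
satisfies $\sum_{uQ\in P/Q}u\bar au^{-1}=e$. Put
\[
f=\sum_{gQ\in G/Q}gag^{-1}\ \in\ \End_{kG}(M)\,.
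\]
For $m\in M^Q$, group the terms of $f(m)$ according to the $Q$-orbits
in~$G/Q$. A nontrivial orbit contributes a trace from a proper
subgroup of~$Q$, and the fixed cosets are those in~$H/Q$. Hence $f$
induces on $M(Q)$ the map
\[
\sum_{hQ\in H/Q}h\bar ah^{-1}=\sum_{hP\in H/P}heh^{-1}=|H:P|\,e\,.
\]
This map annihilates~$L$, so $f$ is not invertible. By Fitting's lemma,
$f$ is nilpotent. Since $|H:P|\neq0$ in~$k$, the idempotent $e$ is
nilpotent too, and so $e=0$.
\end{proof}

The hard half of the theorem follows by combining the two lemmas.

\begin{prop} \label{prop:realize}
Assume that $S$ is abelian. Then every $\chi\in(N/\rho^2(S))^*$ is equal
to $\chi_M$ for some $[M]\in K(G)$.
\end{prop}

\begin{proof}
Take $M$ as in Proposition~\ref{prop:chi}(b). By
Lemma~\ref{lem:criterion}, it suffices to show that $\dim M(Q)=1$ for
$1<Q\leq S$. We use downward induction on~$|Q|$, the case $Q=S$ being
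known. Since $S$ is abelian, it is a Sylow $p$-subgroup of $H=N_G(Q)$.
The group
\[
N_H(S)\cap\dmd(H)=N\cap\rho^1(Q)\leq\rho^2(S)
\]
acts trivially on~$M(S)$. So $M{\downarrow_H}$ has a one-dimensional
summand by Lemma~\ref{lem:summand}, and $\dim M(Q)=1$ by
Lemma~\ref{lem:trace} and the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:realize} and~\ref{prop:weak} give
\[
(N/\rho^2(S))^*\subseteq\{\chi_M\mid[M]\in K(G)\}
\subseteq\res^G_N A(G)\subseteq(N/\rho^\infty(S))^*\,.
\]
As $\rho^2(S)\leq\rho^\infty(S)$, all four groups coincide. This
proves~(a). It also proves~(c), because an abelian $p'$-group has the
same order as its character group. By Proposition~\ref{prop:chi}(a),
we obtain $K(G)\cong(N/\rho^2(S))^*$.

To finish (b), we check that a weak homomorphism $\theta$ that is
trivial on $N$ is trivial. Let $g\in G$. We may assume that
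$Q=S\cap\ls gS\neq1$. The abelian groups $S$ and $\ls gS$
normalize~$Q$, so they are Sylow $p$-subgroups of $\rho^1(Q)$. Hence
$g=hn$ with $h\in\rho^1(Q)$ and $n\in N$. Since
$S\cap\ls hS\cap\ls{hn}S=Q$, Proposition~\ref{prop:weak}(a) gives
$\theta(g)=\theta(h)\theta(n)=1$.
\end{proof}


\section{Arbitrary Sylow subgroup} \label{sec:general}

\noindent
In Proposition~\ref{prop:realize}, commutativity served only to make
$S$ a Sylow subgroup of~$N_G(Q)$. In general one reaches $S$ from $Q$
by taking normalizers several times, and each step costs one term of
the sequence~$\rho^i$. This gives the following result of Grodal,
including his bound in terms of the nilpotency class.

\begin{thm}[{see \cite[Theorem~F]{Gr}}] \label{thm:general}
If $S$ has nilpotency class~$c$, then $K(G)\cong(N/\rho^{c+1}(S))^*$
and $\rho^{c+1}(S)=\rho^\infty(S)$.
\end{thm}

\begin{proof}
Let $\chi\in(N/\rho^{c+1}(S))^*$ and take $M$ as in
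Proposition~\ref{prop:chi}(b). It suffices to show that $\dim M(Q)=1$
for $1<Q\leq S$. Indeed, the first paragraph of the proof of
Theorem~\ref{thm:main} then applies with $\rho^{c+1}$ in place
of~$\rho^2$.

For $Q\leq S$, form the chain $Q=Q_0<Q_1<\dots<Q_d=S$ with
$Q_{j+1}=N_S(Q_j)$, and write $d=d(Q)$. By induction, $Q_j$ contains
the $j$th term of the upper central series of~$S$, so $d(Q)\leq c$.
Adapting a notion of Alperin and Gorenstein~\cite{AG}, we call $Q$
{\em well placed} if $Q_{j+1}$ is a Sylow $p$-subgroup of $N_G(Q_j)$
for all $j<d$. Every $p$-subgroup has a well placed conjugate. To see
this, pass repeatedly to a Sylow $p$-subgroup of the normalizer in~$G$
until a Sylow $p$-subgroup of $G$ is reached, and conjugate the
resulting chain so that it ends at~$S$.

We prove by downward induction on $|Q|$ that, if $Q\neq1$ is well
placed, then $M(Q)$ is one-dimensional and $\rho^{c+1-d(Q)}(Q)$ acts
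trivially on it. This is enough, because $\dim M(Q)$ is invariant under
conjugation of~$Q$. The case $Q=S$ holds by the choice of~$M$.

Suppose that $Q<S$, and put $H=N_G(Q)$, $P=N_S(Q)$ and
$i=c+1-d(Q)\geq1$. Then $P$ is a Sylow $p$-subgroup of~$H$, and it is
well placed with $d(P)=d(Q)-1$. By induction, $\dim M(R)=1$ for
$Q<R\leq P$, and the group
\[
D=N_H(P)\cap\rho^i(Q)\leq\rho^{i+1}(P)
\]
acts trivially on~$M(P)$. Since $\dmd(H)\leq\rho^i(Q)$,
Lemma~\ref{lem:summand} gives a one-dimensional summand $L$
of~$M{\downarrow_H}$, and Lemma~\ref{lem:trace} gives $M(Q)\cong L$.
As $kN_H(P)$-modules, $L=L(P)=M(P)$, so $D$ acts trivially on~$L$.
Finally, $\rho^i(Q)=\dmd(H)D$ by~\eqref{eq:frattini}, and therefore
$\rho^i(Q)$ acts trivially on~$M(Q)$.
\end{proof}


\begin{thebibliography}{9}

\bibitem{AG} J.~L. Alperin and D.~Gorenstein,
{\em Transfer and fusion in finite groups},
J. Algebra {\bf 6} (1967), 242--255.

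\bibitem{Ba} P.~Balmer,
{\em Modular representations of finite groups with trivial restriction
to Sylow subgroups}, J. Eur. Math. Soc. {\bf 15} (2013), 2061--2079.

\bibitem{Br} M.~Brou\'e,
{\em On Scott modules and $p$-permutation modules: an approach through
the Brauer morphism}, Proc. Amer. Math. Soc. {\bf 93} (1985), 401--408.

\bibitem{BC} D.~W. Burry and J.~F. Carlson,
{\em Restrictions of modules to local subgroups},
Proc. Amer. Math. Soc. {\bf 84} (1982), 181--184.

\bibitem{CMN} J.~F. Carlson, N.~Mazza and D.~K. Nakano,
{\em Endotrivial modules for the general linear group in a nondefining
characteristic}, Math. Z. {\bf 278} (2014), 901--925.

\bibitem{CT} J.~F. Carlson and J.~Th\'evenaz,
{\em The torsion group of endotrivial modules},
Algebra Number Theory {\bf 9} (2015), 749--765.

\bibitem{Gr} J.~Grodal,
{\em Endotrivial modules for finite groups via homotopy theory},
J. Amer. Math. Soc. {\bf 36} (2023), 177--250.

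\bibitem{KKM} R.~Kessar, N.~Kunugi and N.~Mitsuhashi,
{\em On saturated fusion systems and Brauer indecomposability of Scott
modules}, J. Algebra {\bf 340} (2011), 90--103.

\bibitem{Pu} L.~Puig,
{\em Pointed groups and construction of characters},
Math. Z. {\bf 176} (1981), 265--292.

\end{thebibliography}

\end{document}
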